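\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,mathtools,amssymb,natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Theorem}[Lem]{Theorem}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{definition}
\newtheorem{Rm}[Lem]{Remark}

\newcommand{\Sm}{\mathbb{S}^m}
\newcommand{\Lm}{\mathbb{L}_{m,\beta}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Geometrical Smeariness on Spheres -- A Short Proof\\ via the Divergence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sample Fr\'echet means on a sphere can converge at the rate $n^{-1/6}$ although no data fall near the antipode of the population mean. Eltzner proved this in dimension $m\ge5$ for a point mass at the north pole combined with the uniform distribution on a southern hemisphere with a small hole. The hard part is to show that the degenerate minimum at the north pole is global, and the known argument controls four derivatives of the Fr\'echet function under a perturbation. We give a short proof that estimates the first derivative only. The divergence theorem expresses this derivative through integrals of one convex function over two flat discs. A tangent line bounds one integral and a power series bounds the other. The proof works for all $m\ge4$ and all hole radii up to $1/12$. It also allows radii up to $\frac\pi2-\frac{7}{m-3}$, which confirms, for this family of distributions, Eltzner's conjecture that his local smeary means in high dimension are global.
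\end{abstract}

\section{Introduction}

The central limit theorem for Fr\'echet means on manifolds, due to \cite{BP05}, gives the familiar rate $n^{-1/2}$ when the Fr\'echet function has a unique minimum with invertible Hessian and is sufficiently regular. If the Hessian degenerates, the sample mean converges more slowly, and the mean is called \emph{smeary}. This was first observed on the circle by \cite{HH15}, where it is caused by the density at the antipode of the mean. \cite{EH19} then found the rate $n^{-1/6}$ on all spheres $\Sm$ with $m\ge2$, for a point mass at the north pole combined with the uniform distribution on the southern hemisphere.

The main theorem of \cite{E22} states that for $m\ge5$ this rate survives when a small ball around the south pole is removed from the support. Curvature alone can therefore cause smeariness, which explains his term \emph{geometrical smeariness}. His proof differentiates the Fr\'echet function four times under an integral in polar coordinates and bounds the resulting singular integrands. It shows that the derivatives are Lipschitz in the radius of the hole, and then carries their signs over from the model without a hole, separately near the north pole and away from it. The admissible radius depends on Lipschitz constants which are not evaluated.

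Further rotation symmetric examples were given by \cite{Tran19}, and \cite{Pal26} determined how far the support of a smeary distribution must extend. Both work with fourth order expansions at the pole, so they treat local minima or assume uniqueness of the mean. We know of no other proof of Eltzner's global statement.

Our proof needs no perturbation argument, no case distinction and no result on the model without a hole. It rests on one inequality for the Fr\'echet function $f$, written in terms of the distance $\psi$ from the north pole:
\[
f'(\psi)\ \ge\ C\,(\psi-\sin\psi)\qquad\text{for all }0<\psi<\pi,\text{ with }C>0 .
\]
This gives uniqueness and quartic growth at once. We obtain
\begin{itemize}
\item in Theorem \ref{thm:main} the result of \citet[Theorem 3.1]{E22}, extended to $m\ge4$ and with an explicit hole radius;
\item in Theorem \ref{thm:curse} unique smeary means for supports that exceed a hemisphere by only $7/(m-3)$, where previously only local means were known.
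\end{itemize}

Two ingredients have precursors. For the hemisphere, \cite{EH19} used the rotation symmetry of the sphere and the identity $\arccos t+\arccos(-t)=\pi$ to simplify the Fr\'echet function. Our Lemma \ref{lem:flux} replaces their reduction, and we reuse the identity. A tangent line bound for $\arccos^2$ was used by \citet[Appendix A.2.1]{E22} to construct non-smeary means. We apply the same device to minus its derivative.

Section \ref{sec:basics} fixes the notation and Section \ref{sec:main} proves the theorems. The three lemmas used there are proved in Appendix \ref{sec:app}, from calculus and the classical limit theorems.

\section{Fr\'echet Means and Smeariness}\label{sec:basics}

\subsection{Basic Notions}

Let $\Sm\subset\R^{m+1}$ be the unit sphere with distance $d(p,q)=\arccos\langle p,q\rangle$ and north pole $\mu:=e_{m+1}$. Let $X,X_1,X_2,\dots$ be i.i.d.\ random variables on $\Sm$.

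\begin{Def}[Fr\'echet means]
A \emph{Fr\'echet mean} of $X$ is a global minimizer of $p\mapsto\E[d^2(p,X)]$. A \emph{sample Fr\'echet mean} $\widehat\mu_n$ is a measurably chosen global minimizer of $p\mapsto\frac1n\sum_{i=1}^n d^2(p,X_i)$.
\end{Def}

In the exponential chart at $\mu$ we write
\[
\rho(x,q):=d^2(\exp_\mu x,q),\qquad F(x):=\E[\rho(x,X)],\qquad F_n(x):=\frac1n\sum_{i=1}^n\rho(x,X_i),
\]
and $x_n:=\log_\mu\widehat\mu_n$, with $x_n:=0$ if $\widehat\mu_n=-\mu$.

The derivative of $\arccos^2$ is $-2k$, where
\begin{equation}\label{eq:k}
k(t):=\int_0^1\frac{2\,du}{1+2tu+u^2}\quad(t>-1),\qquad\text{so that}\qquad k(\cos\theta)=\frac{\theta}{\sin\theta}.
\end{equation}
The integral shows that $k$ is smooth, positive, decreasing and convex.

\subsection{Smeariness}

\begin{Def}[\citealp{EH19}]
A unique Fr\'echet mean $\mu$ is \emph{$2$-smeary} if $n^{1/6}x_n$ converges in distribution to a non-degenerate limit.
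\end{Def}

\cite{E22} describes smeariness through the growth of $F$ at $0$, where the rate $n^{-1/6}$ corresponds to quartic growth. We will verify both descriptions.

\section{Geometrical Smeariness on Spheres with a Hole}\label{sec:main}

For $0\le\beta<\pi/2$, the southern hemisphere with a hole of radius $\beta$ is
\[
\Lm:=\{q\in\Sm:\ -\cos\beta\le q_{m+1}\le0\}.
\]
From now on, $X$ is uniform on $\Lm$ with probability $\alpha\in(0,1)$ and equals $\mu$ with probability $1-\alpha$. As in Eltzner's proof, $\alpha$ has to be tuned to $\beta$ so that the Hessian of $F$ vanishes. We put
\[
h_m(\beta):=\sin^{m-3}\beta\,\Big((\pi-\beta)(1+2\cos^2\beta)+3\sin\beta\cos\beta\Big),
\qquad
\gamma:=\frac\pi2\cdot\frac{m-1}{m+2}-h_m(\beta).
\]

\begin{Theorem}\label{thm:main}
Let $m\ge4$ and let $\beta\in(0,\pi/2)$ satisfy $\gamma>0$, which is the case for all $\beta\le\beta_0:=1/12$. Then the Hessian of $F$ at $0$ vanishes for exactly one $\alpha=\alpha_\beta\in(0,1)$. For this $\alpha$, the north pole is the unique Fr\'echet mean of $X$ and it is $2$-smeary. More precisely, $F(x)=F(0)+c|x|^4+O(|x|^6)$ with $c>0$, and
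\begin{equation}\label{eq:limit}
n^{1/6}x_n\ \xrightarrow{\ \mathcal D\ }\ \frac{Z}{|Z|^{2/3}},\qquad Z\sim\mathcal N\Big(0,\frac{F(0)}{4mc^2}\,\mathrm{Id}_m\Big).
\end{equation}
\end{Theorem}

\begin{proof}
For $\beta\le1/12$ we have $h_m(\beta)\le\big(3(\pi-\beta)+3\beta\big)\sin\beta<\pi/4$, so $\gamma>0$.

\smallskip\noindent
\emph{Step 1: The derivative.} By symmetry, $\E[d^2(p,X)]=f(\psi)$ depends only on $\psi=d(p,\mu)$. Let $\omega_m$ be the volume of the unit ball of $\R^m$, let $V$ be the first coordinate of a uniform point in this ball, and set $w:=\alpha\,\omega_m/\vol(\Lm)$. By Lemma \ref{lem:flux},
\begin{equation}\label{eq:flux}
f'(\psi)=2(1-\alpha)\psi-2w\sin\psi\,\big(A(\psi)-B(\psi)\big)\qquad(0<\psi<\pi),
\end{equation}
where
\[
A(\psi):=\E\big[k(V\sin\psi)\big],\qquad
B(\psi):=\sin^m\beta\ \E\big[k(V\sin\beta\sin\psi-\cos\beta\cos\psi)\big].
\]
Near $\psi=0$ the arguments of $k$ stay away from $-1$. As $V$ is symmetric, $A$ and $B$ are smooth and even there. The Hessian of $F$ at $0$ is thus $2(1-\alpha-wb)\,\mathrm{Id}_m$, where
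\[
b:=A(0)-B(0)=\frac\pi2-(\pi-\beta)\sin^{m-1}\beta\ \ge\ \gamma\ >\ 0 .
\]
Since $w$ is a positive multiple of $\alpha$, exactly one $\alpha\in(0,1)$ solves $1-\alpha=wb$. Fix this $\alpha$.

\smallskip\noindent
\emph{Step 2: The global minimum.} Write $\eta(\psi):=\psi/\sin\psi-1$. By Lemma \ref{lem:bounds}, for $0<\psi<\pi$,
\begin{equation}\label{eq:bounds}
A(\psi)-A(0)\le\frac{3\pi}{2(m+2)}\,\eta(\psi),\qquad
B(\psi)-B(0)\ge-\big(h_m(\beta)-B(0)\big)\,\eta(\psi).
\end{equation}
Inserting $1-\alpha=wb$ and these bounds into \eqref{eq:flux} gives
\[
\frac{f'(\psi)}{2w\sin\psi}
=b\,\eta(\psi)-\big(A(\psi)-A(0)\big)+\big(B(\psi)-B(0)\big)\ \ge\ \gamma\,\eta(\psi),
\]
that is,
\begin{equation}\label{eq:key}
f'(\psi)\ \ge\ 2w\gamma\,(\psi-\sin\psi)\ >\ 0\qquad(0<\psi<\pi).
\end{equation}
So $f$ is strictly increasing on $[0,\pi]$, and $\mu$ is the unique Fr\'echet mean. Near $0$, the right hand side of \eqref{eq:flux} is smooth and odd and has no linear term. Hence $f'(\psi)=4c\psi^3+O(\psi^5)$, and \eqref{eq:key} forces $c\ge w\gamma/12>0$. This yields the expansion of $F$.

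\smallskip\noindent
\emph{Step 3: The rate.} We have $\nabla F(x)=4c|x|^2x+O(|x|^5)$, so Lemma \ref{lem:rate} gives \eqref{eq:limit}.
\end{proof}

At the end point $\beta=0$ there is no hole, and the model is that of \cite{EH19}. Remark \ref{rm:nohole} shows that the proof covers this case too, in Eltzner's range $m\ge5$.

Because the condition $\gamma>0$ is explicit, it also shows how large the hole can be in high dimension.

\begin{Theorem}[Curse of dimensionality for global means]\label{thm:curse}
The conclusions of Theorem \ref{thm:main} hold whenever $m\ge8$ and $0<\beta\le\frac\pi2-\frac7{m-3}$.
\end{Theorem}

\begin{proof}
Let $\delta:=\frac\pi2-\beta\ge\frac7{m-3}$. From $\sin\delta\le\delta$ and $\cos\delta\le e^{-\delta^2/2}$ we get
\[
h_m(\beta)\le e^{-(m-3)\delta^2/2}\Big(\frac\pi2+4\delta+\pi\delta^2+2\delta^3\Big)
\le\frac\pi2\,e^{3\delta-(m-3)\delta^2/2}\le\frac\pi2\,e^{-\delta/2}.
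\]
Since $\frac\delta2>\frac3{m-1}\ge\log\frac{m+2}{m-1}$, it follows that $\gamma>0$.
\end{proof}

\citet[Theorem 3.3(ii)]{E22} obtained smeary \emph{local} means for $\beta<\frac\pi2-\frac{6(6+\pi)}{\pi(m-3)}$, and his Conjecture 3.4 predicts that they are global. As $6(6+\pi)/\pi>7$, Theorem \ref{thm:curse} proves this. We do not treat part (i) of his theorem, which reaches the constant $16/\pi$ with other distributions.

\begin{Rm}
Little is lost in \eqref{eq:bounds}. The fourth derivative computed by \citet[Appendix A.4]{E22} is a positive multiple of $\frac\pi2-h_m(\beta)$. So $h_m(\beta)<\frac\pi2$ is necessary for $c>0$, and our sufficient condition differs from it by the factor $\frac{m-1}{m+2}$. We leave the radii in between open. The bound $m\ge4$ cannot be lowered: for $m=2,3$ and $\beta>0$ the fourth derivative at the pole is negative, see \cite{Tran19} and \cite{Pal26}.
\end{Rm}

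\appendix

\section{Proofs of the Lemmas}\label{sec:app}

We keep the notation of Section \ref{sec:main}. The first two lemmas also allow $\beta=0$, with $B:=0$.

\subsection{The Derivative of the Fr\'echet Function}

\begin{Lem}\label{lem:flux}
The function $f$ is differentiable on $(0,\pi)$, and its derivative is given by \eqref{eq:flux}.
\end{Lem}

\begin{proof}
Let $p:=\sin\psi\,e_1+\cos\psi\,\mu$ and $v:=dp/d\psi$. Then $\langle v,p\rangle=0$ and $\langle v,\mu\rangle=-\sin\psi$. The function $\psi\mapsto d^2(p,q)$ is $2\pi$-Lipschitz, and for $q\neq-p$ its derivative is $-2\langle W(q),q\rangle$, where
\[
W(y):=k(\langle p,y\rangle)\,v .
\]
By dominated convergence,
\[
f'(\psi)=2(1-\alpha)\psi-\frac{2\alpha}{\vol(\Lm)}\int_{\Lm}\langle W(q),q\rangle\,dq .
\]
The integral is the flux of $W$ through $\Lm$. Moreover, $\operatorname{div}W=k'(\langle p,y\rangle)\langle p,v\rangle=0$. Consider the solid slab
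\[
\{y\in\R^{m+1}:\ |y|\le1,\ -\cos\beta\le y_{m+1}\le0\}.
\]
Its boundary consists of $\Lm$, the equatorial disc $D$ with outer normal $\mu$, and the disc $D'$ of radius $\sin\beta$ at height $-\cos\beta$ with outer normal $-\mu$. The divergence theorem gives
\[
\int_{\Lm}\langle W(q),q\rangle\,dq
=\sin\psi\left(\int_{D}k(\langle p,y\rangle)\,dy-\int_{D'}k(\langle p,y\rangle)\,dy\right)
=\omega_m\sin\psi\,\big(A(\psi)-B(\psi)\big),
\]
which is the claim.

To justify this step when the pole $y=-p$ of $W$ lies in the slab, apply it to the smooth function $k(\,\cdot+\eps)$ in place of $k$ and let $\eps\downarrow0$. On the discs the convergence is monotone, and $A(\psi)$ is finite by Lemma \ref{lem:bounds}. On $\Lm$ it is dominated, since $|\langle W(q),q\rangle|\le\pi$.
\end{proof}

\subsection{Bounds on the Two Discs}

\begin{Lem}\label{lem:bounds}
The two inequalities \eqref{eq:bounds} hold for all $0<\psi<\pi$.
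\end{Lem}

\begin{proof}
\emph{The equatorial disc.} By \eqref{eq:k},
\[
k(t)+k(-t)=\frac{\pi}{\sqrt{1-t^2}}=\pi\sum_{j\ge0}a_jt^{2j},\qquad a_0=1,\quad a_j>0 .
\]
The density of $V$ is proportional to $(1-t^2)^{(m-1)/2}$ on $[-1,1]$. Its moments therefore satisfy
\[
(2j+1)\,\E[V^{2j}]=\prod_{i=1}^j\frac{2i+1}{m+2i}\le\frac3{m+2}\qquad(j\ge1).
\]
With $s:=\sin\psi$, the symmetry of $V$ gives
\[
A(\psi)-A(0)=\frac\pi2\sum_{j\ge1}a_j\,\E[V^{2j}]\,s^{2j}
\le\frac{3\pi}{2(m+2)}\sum_{j\ge1}\frac{a_js^{2j}}{2j+1}
=\frac{3\pi}{2(m+2)}\Big(\frac{\arcsin s}{s}-1\Big).
\]
Since $\arcsin s\le\psi$, the first inequality follows.

\smallskip\noindent
\emph{The disc spanning the hole.} Let $\beta>0$, the case $\beta=0$ being trivial. The convex function $k$ lies above its tangent at $-\cos\beta$. As $\E[V]=0$, this gives
\[
B(\psi)\ge B(0)-\lambda\,(1-\cos\psi),\qquad\lambda:=-\sin^m\beta\,\cos\beta\ k'(-\cos\beta)>0 .
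\]
Differentiating \eqref{eq:k}, we find $k'(\cos\theta)=(\theta\cos\theta-\sin\theta)/\sin^3\theta$. Hence
\[
3\lambda=3\sin^{m-3}\beta\,\cos\beta\,\big(\sin\beta+(\pi-\beta)\cos\beta\big)=h_m(\beta)-B(0).
\]
Finally, the tangent at $1$ has slope $k'(1)=-1/3$. So $\eta(\psi)=k(\cos\psi)-1\ge(1-\cos\psi)/3$, and the second inequality follows.
\end{proof}

\subsection{From Quartic Growth to the Rate}

This step is standard. \cite{E22} relies for it on the empirical process theory of \cite{EH19}. The form of the limit \eqref{eq:limit} appears in \cite{Tran19}, and \cite{Nak26} gives a general treatment. Thanks to the hole, the Taylor argument of \cite{BP05} suffices when it is carried two orders further.

\begin{Lem}\label{lem:rate}
Let $\beta>0$. If $\mu$ is the unique Fr\'echet mean of $X$ and $\nabla F(x)=4c|x|^2x+O(|x|^4)$ with $c>0$, then \eqref{eq:limit} holds.
\end{Lem}

\begin{proof}
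The sample Fr\'echet functions are $2\pi$-Lipschitz on the compact sphere. By the law of large numbers they converge uniformly almost surely, so $\widehat\mu_n\to\mu$. On the ball $|x|\le\beta/2$, the function $\rho(x,q)$ is smooth in $x$, and each derivative is bounded uniformly over $q$ in the support of $X$. In particular, $\nabla F_n(x_n)=0$ with probability tending to one.

Expand $\nabla F_n$ at $0$ to third order. The remainder is $O(|x|^4)$ with a deterministic constant. Each Taylor coefficient is an average of bounded i.i.d.\ variables, so it differs from the corresponding coefficient of $\nabla F$ by $O_P(n^{-1/2})$. Hence
\begin{equation}\label{eq:taylor}
0=\nabla F_n(0)+4c|x_n|^2x_n+O_P(n^{-1/2})\,|x_n|+o_P(1)\,|x_n|^3 .
\end{equation}
For $y_n:=\sqrt n\,|x_n|^2x_n$ this reads
\[
4c\,y_n=\frac{2}{\sqrt n}\sum_{i=1}^n\log_\mu X_i+o_P(1)\,(1+|y_n|).
\]
By symmetry, $\log_\mu X$ is centered with covariance $\frac{F(0)}m\mathrm{Id}_m$. The classical central limit theorem shows first that $y_n=O_P(1)$ and then that $y_n\to Z$ in distribution. It remains to note that $n^{1/6}x_n$ is the image of $y_n$ under the continuous map $y\mapsto y/|y|^{2/3}$, $0\mapsto0$.
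\end{proof}

\begin{Rm}[The case without a hole]\label{rm:nohole}
Let $\beta=0$ and $m\ge5$. Steps 1 and 2 are unchanged, and \eqref{eq:taylor} is obtained as follows. For $q\neq-\mu$ in the southern hemisphere put $r:=d(q,-\mu)$. Since $d(p,q)=\pi-d(p,-q)$, the derivatives of order $j\ge1$ of $\rho(\cdot,q)$ are $O(r^{1-j})$ on $|x|\le r/2$. Elsewhere the gradient is bounded by $2\pi$ wherever it exists. In the cubic expansion of $\nabla\rho(\cdot,q)$, the coefficient of degree $j$ is thus $O(r^{-j})$, and the remainder is $O(|x|^4r^{-4})$ in both regions.

Now $r^{-4}$ is integrable for $m\ge5$. So the coefficients of degree at most two have finite variance, and the law of large numbers applies to the cubic coefficient and to the bound on the remainder. Finally, $\nabla F_n(x_n)=0$ still holds: $d^2(\cdot,q)$ has a conical peak at $-q$, so no sample point is antipodal to a minimizer (cf.\ \citealp{LB14}).
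\end{Rm}

\end{document}
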